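# Four iso-spectral cavities built from triangular prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct four simply connected polyhedral cavities in three-dimensional space which are pairwise non-congruent and have the same Dirichlet, Neumann and Maxwell spectra. To our knowledge, connected iso-spectral cavities in three dimensions were previously known only in pairs. Each cavity is a prism over seven equilateral triangles, fitted with three thin baffles. The proof uses two explicit transformations of the matching conditions. One of them shows that the sense in which the middle baffle is turned cannot be heard. It also gives $2^{n-2}$ mutually iso-spectral domains in $n$ dimensions.

PACS: 03.65.Ge, 02.30.Jr, 41.20.Jb

## I. Introduction

Kac [1] asked in 1966 whether the eigenvalues of the Laplacian fix the shape of a bounded domain. Gordon, Webb and Wolpert [2], building on the work of Sunada [3], Buser [4] and Bérard [5], showed that they do not, even in the plane. Their two polygons were realized as microwave cavities by Sridhar and Kudrolli [6]. Wu, Sprung and Martorell [7] then computed the levels, and traced the iso-spectrality to an orthogonal transformation between the matching conditions of the two cavities. It is natural to ask next how many cavities can share one spectrum.

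Buser, Conway, Doyle and Semmler [8] gave seventeen families of examples, and the subject is reviewed in Ref. [9]. The same gluing rules produce cavities containing scatterers [10] and three-dimensional cavities [11]. All of these come in pairs. Levitin, Parnovski and Polterovich [12] pointed out that no set of more than two iso-spectral domains was known in the plane. They obtained sets of four by putting Dirichlet conditions on one part of the boundary and Neumann conditions on the rest. Herbrich [13] obtained larger sets of tiled manifolds, which need not be Euclidean domains with a single boundary condition.

For bounded connected domains in $\mathbb R^n$ with Dirichlet conditions, the largest sets we know of are Cartesian products of planar pairs. These have $2^{\lfloor n/2\rfloor}$ members, so that four dimensions are needed to go beyond a pair.

In this paper we prove that *there are four pairwise non-congruent, bounded, simply connected polyhedral domains in $\mathbb R^3$ with the same Dirichlet spectrum, the same Neumann spectrum and the same Maxwell spectrum, multiplicities included.* They have a common outer wall and differ in the placement of infinitely thin baffles. We also prove that *for every $n\ge3$ there are $2^{n-2}$ pairwise non-congruent, bounded, connected domains in $\mathbb R^n$ with the same Dirichlet spectrum and the same Neumann spectrum.*

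Two ingredients are borrowed. One is the "propeller" transplantation of Ref. [8]. The other is the sum-and-difference transformation of Ref. [12], where one also finds the symmetry reduction of a row of four cells and the idea of transplanting in two perpendicular directions. What we add is a rotation of the cross-section which removes the need for mixed boundary conditions and is compatible with the propeller. A similar interplay of dihedral and cyclic groups occurs in an arithmetic problem studied by Müller [14].

Section II defines the cavities and derives their matching conditions, and Section III proves iso-spectrality. In Section IV we show that the cavities are distinct and discuss the result. Higher dimensions are treated in the Appendix.

## II. The cavities and their matching conditions

Let $T$ be the closed equilateral triangle in the complex plane with vertices $v_0=0$, $v_1=1$, $v_2=w=e^{i\pi/3}$, and let $T^\circ$ be its interior. Indices are taken modulo 3. We write $s_k$ for the open side opposite $v_k$, and $r_k$ for the reflection in that side. The six symmetries of $T$ are generated by the rotation $\rho:v_k\mapsto v_{k+1}$ and the reflection $\mu:v_k\mapsto v_{-k}$. They satisfy

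$$
\rho r_k\rho^{-1}=r_{k+1},\qquad \mu r_k\mu=r_{-k},\qquad \mu\rho=\rho^{-1}\mu. \tag{1}
$$

The propellers $D_+$ and $D_-$ are the interiors of the unions of the seven triangles

$$
O=T,\qquad A_k=r_kT,\qquad B_k=r_kr_{k\pm1}T. \tag{2}
$$

The domain $D_+$ is the nonagon with successive vertices

$$
1,\quad 1+w,\quad 2w,\quad w,\quad w-1,\quad -1,\quad 0,\quad 1-w,\quad 2-w.
$$

Its angles are $240^\circ,120^\circ,60^\circ$, repeated three times. It consists of seven open triangles and six open sides, and has no interior vertex. By Eq. (1), $\rho D_\pm=D_\pm$ and $\mu D_\pm=D_\mp$.

For a closed set $S\subset T$, let $\widehat S$ be the union of its images under the group generated by the $r_k$. This is the pattern seen in a kaleidoscope. It is closed, and $\widehat S\cap T=S$. By Eq. (1),

$$
g\widehat S=\widehat{gS}\qquad\text{for every symmetry } g \text{ of } T. \tag{3}
$$

Fix $h>0$. For a bounded open set $\Sigma\subset\mathbb R^{n-1}$ and closed sets $F,F'\subset\mathbb R^{n-1}$, define

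$$
Z_\Sigma(F,F')=\bigl(\Sigma\times(0,4h)\bigr)\setminus\bigl(F\times\{h,3h\}\ \cup\ F'\times\{2h\}\bigr). \tag{4}
$$

This is a cylinder with three equally spaced baffles, the outer two of shape $F$ and the middle one of shape $F'$. Put $\Omega_\pm(S,S')=Z_{D_\pm}(\widehat S,\widehat{S'})$. Our four cavities are

$$
\begin{aligned}
\Omega_1&=\Omega_+(S,\rho S), &\qquad \Omega_2&=\Omega_+(S,\rho^{-1}S),\\
\Omega_3&=\Omega_+(\mu S,\rho^{-1}\mu S), & \Omega_4&=\Omega_+(\mu S,\rho\mu S).
\end{aligned} \tag{5}
$$

We assume only that *the six images of $S\cap T^\circ$ under the symmetries of $T$ are distinct.*

For a definite example, cut $T$ along its altitudes into six right triangles. Let $S_{ij}$ be the closed one whose corners are $v_i$, the midpoint of $v_iv_j$, and the centre of $T$. The choice $S=S_{01}$ gives the polyhedral cavities of Table I.

**Table I.** The baffles over the central triangle $O$. Over the other six triangles they are obtained by reflection.

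| Cavity | $z=h$ | $z=2h$ | $z=3h$ |
|---|---|---|---|
| $\Omega_1$ | $S_{01}$ | $S_{12}$ | $S_{01}$ |
| $\Omega_2$ | $S_{01}$ | $S_{20}$ | $S_{01}$ |
| $\Omega_3$ | $S_{02}$ | $S_{21}$ | $S_{02}$ |
| $\Omega_4$ | $S_{02}$ | $S_{10}$ | $S_{02}$ |

We consider three problems, each with a single condition on the whole boundary, baffles included:

$$
(\nabla^2+E)\Psi=0,\qquad \text{with }\ \Psi=0\ \text{ or with }\ \partial_\nu\Psi=0, \tag{6}
$$

$$
\nabla\times\nabla\times\mathbf E=E\,\mathbf E,\qquad\text{with }\ \nu\times\mathbf E=0. \tag{7}
$$

Here $\nu$ is the normal. Since the fields are singular at the edges of the baffles, we use the usual finite-energy formulation. Differential forms allow the three problems to be handled together.

For an open set $X\subset\mathbb R^n$, let $\mathcal D(X)$ be the space of square integrable forms whose exterior derivative, taken in the sense of distributions on $X$, is square integrable. Let $d_p$ be the exterior derivative on the $p$-forms in $\mathcal D(X)$. It is closed and densely defined. Its adjoint $d_p^*$ is the closure of the formal adjoint acting on smooth forms of compact support in $X$.

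In three dimensions, $d_0,d_1,d_2$ are grad, curl and div on $H^1$, $H(\mathrm{curl})$ and $H(\mathrm{div})$. The adjoint $d_1^*$ is curl on $H_0(\mathrm{curl})$, and $d_2^*$ is $-$grad on $H^1_0$. The self-adjoint operators belonging to Eqs. (6) and (7) are therefore

$$
d_0^*d_0\ \ (\text{Neumann}),\qquad d_{n-1}d_{n-1}^*\ \ (\text{Dirichlet}),\qquad d_1d_1^*\ \ (\text{Maxwell},\ n=3). \tag{8}
$$

No regularity of the boundary is needed for these identifications.

We write $X\sim Y$ if there is a unitary map from the square integrable forms on $X$ onto those on $Y$ which preserves degree, carries $\mathcal D(X)$ onto $\mathcal D(Y)$, and commutes with $d$. Such a map also intertwines the adjoints. Hence $X\sim Y$ implies that each operator in Eq. (8) on $X$ is unitarily equivalent to the same operator on $Y$. The relation is symmetric and transitive, and it holds for congruent domains.

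We now derive the matching conditions. Let $C$ be an open set lying on one side of a hyperplane $\Pi$, and let $r$ be the reflection in $\Pi$. We call $\sigma\subset\Pi$ a *window* of $C$ if each point of $\sigma$ is the centre of a ball $\beta$ such that $\beta\cap\Pi\subset\sigma$ and one open half of $\beta$ lies in $C$. For a $p$-form $u\in\mathcal D(C)$ with $p<n$, and a smooth $(n-p-1)$-form $\phi$ of compact support in such a ball, put

$$
\langle\tau_\sigma u,\phi\rangle=\int_{C\cap\beta}\bigl(du\wedge\phi+(-1)^pu\wedge d\phi\bigr). \tag{9}
$$

This defines the tangential boundary value $\tau_\sigma u$. For $p=n$ we set $\tau_\sigma u=0$.

By shifting $u$ slightly across $\Pi$ and smoothing, one obtains smooth forms $u_j$ such that $u_j\to u$ and $du_j\to du$ in $L^2(C\cap\operatorname{supp}\phi)$. By Stokes' theorem, Eq. (9) is the limit of $\int_\Pi u_j\wedge\phi$. It thus depends only on the pull-back of $\phi$ to $\Pi$, and does not change when $\phi$ is replaced by $r^*\phi$.

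Take $u,u'\in\mathcal D(C)$. Let $\omega$ equal $u$ on $C\cap\beta$ and $r^*u'$ on the other half of $\beta$, and let $\eta$ be its exterior derivative computed separately in each half. Since $r$ reverses orientation,

$$
\int_\beta\bigl(\eta\wedge\phi+(-1)^p\omega\wedge d\phi\bigr)
=\langle\tau_\sigma u,\phi\rangle-\langle\tau_\sigma u',r^*\phi\rangle
=\langle\tau_\sigma(u-u'),\phi\rangle. \tag{10}
$$

If $d\omega$ is square integrable it must equal $\eta$, because $\Pi$ has measure zero. Therefore $\omega\in\mathcal D(\beta)$ exactly when $\tau_\sigma(u-u')=0$ in $\beta$.

Suppose now that $X$ is assembled from $m$ cells $f_1C,\dots,f_mC$, where the $f_i$ are isometries. For each window $\sigma$ in a given list, certain disjoint pairs of cells $(i,j)$ satisfy $f_j=f_i\circ r$ and are joined across $f_i\sigma$. We require $X$ to be the disjoint union of the cells and these interfaces. As in Refs. [13,15], let $R_\sigma$ be the permutation matrix which exchanges the joined pairs and fixes the other indices.

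A form $\omega$ on $X$ is represented by the column $u$ of forms $u_i=f_i^*\omega$ on $C$, and $\|\omega\|^2=\sum_i\|u_i\|^2$. Equation (10) and a partition of unity show that $\omega\in\mathcal D(X)$ if and only if

$$
u\in\mathcal D(C)^m\qquad\text{and}\qquad \tau_\sigma\bigl[(1-R_\sigma)u\bigr]=0\quad\text{for each listed window }\sigma. \tag{11}
$$

The operator $d$ then acts on each entry of $u$ separately. For scalar functions, Eq. (11) is continuity across the interfaces. A Dirichlet wavefunction enters as the coefficient of the volume form, so it acquires the customary minus sign at each reflection.

## III. Isospectrality

We first reverse the turn of the middle baffle. Let $\gamma$ be any isometry of $\mathbb R^{n-1}$ with $\gamma\Sigma=\Sigma$, and put $F'=\gamma F$. We shall show that

$$
Z_\Sigma(F,F')\sim Z_\Sigma(F',F). \tag{12}
$$

Take the cell $C=\Sigma\times(0,h)$, with the upper and lower windows

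$$
a=(\Sigma\setminus F)\times\{h\},\qquad b=(\Sigma\setminus F')\times\{0\}.
$$

The domain $Z_\Sigma(F,F')$ is assembled from four such cells, by the maps which send $z$ to $z$, $2h-z$, $2h+z$ and $4h-z$. Its matrices are $R_a=P$ and $R_b=Q$, where

$$
P=\begin{bmatrix}0&1&0&0\\1&0&0&0\\0&0&0&1\\0&0&1&0\end{bmatrix},\qquad
Q=\begin{bmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&1\end{bmatrix}. \tag{13}
$$

The domain $Z_\Sigma(F',F)$ is assembled from the same cell turned upside down, by the maps which send $z$ to $h-z$, $h+z$, $3h-z$ and $3h+z$. Its matrices are $R_a=Q$ and $R_b=P$.

Introduce the orthonormal columns

$$
\begin{aligned}
e_0&=\tfrac12(1,1,1,1)^t, &\qquad e_1&=\tfrac12(1,-1,-1,1)^t,\\
e_2&=\tfrac1{\sqrt2}(1,0,0,-1)^t, & e_3&=\tfrac1{\sqrt2}(0,1,-1,0)^t.
\end{aligned}
$$

The matrix $P$ fixes $e_0$, reverses the sign of $e_1$, and exchanges $e_2$ with $e_3$. The matrix $Q$ reverses the sign of $e_3$ and fixes the other three.

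Write $u=\sum_je_j\psi_j$ in the first domain and $u'=\sum_je_j\psi_j'$ in the second, where $\psi_j,\psi_j'\in\mathcal D(C)$. For the first domain, Eq. (11) reads

$$
\tau_a\psi_1=0,\qquad \tau_a(\psi_2-\psi_3)=0,\qquad \tau_b\psi_3=0. \tag{14}
$$

For the second it reads

$$
\tau_b\psi_1'=0,\qquad \tau_a\psi_3'=0,\qquad \tau_b(\psi_2'-\psi_3')=0. \tag{15}
$$

The first conditions in Eqs. (14) and (15) refer to different windows, and this is where $\gamma$ is used. The map

$$
G(x,z)=(\gamma x,\,h-z)
$$

is an isometry of $C$ onto itself which carries $a$ onto $b$. Hence $\Gamma=(G^{-1})^*$ is unitary, maps $\mathcal D(C)$ onto itself, and commutes with $d$. Moreover $\tau_b\Gamma\psi=0$ if and only if $\tau_a\psi=0$. We define

$$
\begin{bmatrix}\psi_0'\\ \psi_1'\\ \psi_2'\\ \psi_3'\end{bmatrix}
=\begin{bmatrix}1&0&0&0\\0&\Gamma&0&0\\0&0&1/\sqrt2&1/\sqrt2\\0&0&1/\sqrt2&-1/\sqrt2\end{bmatrix}
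\begin{bmatrix}\psi_0\\ \psi_1\\ \psi_2\\ \psi_3\end{bmatrix}. \tag{16}
$$

The lower block is the transformation of Ref. [12]. It gives $\psi_3'=(\psi_2-\psi_3)/\sqrt2$ and $\psi_2'-\psi_3'=\sqrt2\,\psi_3$. Each condition in Eq. (15) is therefore equivalent to the corresponding one in Eq. (14). The map (16) is unitary, preserves degree and commutes with $d$, so Eq. (12) follows.

The isometry $(x,z)\mapsto(\gamma^{-1}x,z)$ carries $Z_\Sigma(\gamma F,F)$ onto $Z_\Sigma(F,\gamma^{-1}F)$. We conclude that

$$
Z_\Sigma(F,\gamma F)\sim Z_\Sigma(F,\gamma^{-1}F). \tag{17}
$$

Now take $\Sigma=D_+$ and $\gamma=\rho$, first with $F=\widehat S$ and then with $F=\widehat{\mu S}$. By Eq. (3),

$$
\Omega_1\sim\Omega_2,\qquad \Omega_4\sim\Omega_3. \tag{18}
$$

To link these two pairs, we cut the same cavities vertically. For closed sets $S,S'\subset T$, put $K=S\times\{h,3h\}\cup S'\times\{2h\}$, and take the cell and windows

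$$
C=\bigl(T^\circ\times(0,4h)\bigr)\setminus K,\qquad \sigma_k=\bigl(s_k\times(0,4h)\bigr)\setminus K.
$$

The $\sigma_k$ are windows because $K$ is closed. The baffles were defined by reflection, so $\Omega_\pm(S,S')$ is assembled from seven copies of $C$ by the maps in Eq. (2). In cycle notation, the matrix for $\sigma_k$ is

$$
R_k^\pm=(O\ A_k)(A_{k\mp1}\ B_{k\mp1}). \tag{19}
$$

With rows and columns in the order $O,A_0,A_1,A_2,B_0,B_1,B_2$, the transplantation matrix of Ref. [8] is

$$
N=\begin{bmatrix}
0&1&1&1&0&0&0\\
1&0&1&0&0&0&1\\
1&0&0&1&1&0&0\\
1&1&0&0&0&1&0\\
0&0&0&1&0&1&1\\
0&1&0&0&1&0&1\\
0&0&1&0&1&1&0
\end{bmatrix}. \tag{20}
$$

Exchanging the columns $O,A_0$ and the columns $A_2,B_2$ has the same effect as exchanging the rows $O,A_0$ and the rows $A_1,B_1$. Thus $NR_0^+=R_0^-N$. The matrix $N$ is unchanged when the index $k$ is raised by one in both rows and columns, so $NR_k^+=R_k^-N$ for every $k$.

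Each row of $N$ contains three ones, and two distinct rows have exactly one in common. If $J$ is the matrix with all entries equal to one, then $NJ=3J$ and $NN^t=2I+J$. Put

$$
M=\frac{N-cJ}{\sqrt2},\qquad c=\frac{3-\sqrt2}{7}. \tag{21}
$$

Then $MM^t=I+\tfrac12(1-6c+7c^2)J=I$. Since $JR_k^+=J=R_k^-J$, we also have

$$
(1-R_k^-)M=M(1-R_k^+). \tag{22}
$$

The unitary map $u\mapsto Mu$ commutes with $d$. By Eq. (22), $u$ satisfies the conditions (11) for $\Omega_+(S,S')$ exactly when $Mu$ satisfies them for $\Omega_-(S,S')$. The reflection $(x,z)\mapsto(\mu x,z)$ carries the latter domain onto $\Omega_+(\mu S,\mu S')$. Hence

$$
\Omega_+(S,S')\sim\Omega_+(\mu S,\mu S'). \tag{23}
$$

For $S'=\rho S$ we have $\mu S'=\rho^{-1}\mu S$, and Eq. (23) says that $\Omega_1\sim\Omega_3$. Together with Eq. (18), this gives

$$
\Omega_2\sim\Omega_1\sim\Omega_3\sim\Omega_4. \tag{24}
$$

The four cavities are therefore iso-spectral for each of the three operators in Eq. (8). Their modes are related explicitly by Eqs. (16) and (21), followed by the rigid motions indicated.

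## IV. Results and discussion

It remains to show that the four cavities are different. All have the same closure, the prism $\overline{D_+}\times[0,4h]$. A congruence between two of them is thus a symmetry of this prism. It preserves the pair of nine-sided faces, so it has the form $(x,z)\mapsto(gx,z)$ or $(gx,4h-z)$, where $g$ is a symmetry of $D_+$. Each cavity is invariant under $z\mapsto4h-z$, so only the first form need be considered.

A reflection would reverse the cyclic order $240^\circ,120^\circ,60^\circ$ of the angles of $D_+$. Hence $g$ is one of the rotations $1,\rho,\rho^{-1}$. In particular it preserves $T^\circ$, and must carry the baffles of one cavity over $T^\circ$ onto those of the other.

Each cavity has the form $\Omega_+(g_1S,g_2S)$, where $g_1,g_2$ are symmetries of $T$. By our assumption on $S$, the baffles over $T^\circ$ determine $g_1$ and $g_2$. A rotation $g$ replaces them by $gg_1$ and $gg_2$. This changes neither $\det g_1$ nor the rotation $g_2g_1^{-1}$. For $\Omega_1,\dots,\Omega_4$ these two quantities are

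$$
(+1,\rho),\qquad(+1,\rho^{-1}),\qquad(-1,\rho^{-1}),\qquad(-1,\rho). \tag{25}
$$

No two of the cavities are congruent, even when reflections are allowed.

The assumption on $S$ also implies that $S$ does not cover $T^\circ$. Every baffle then has an opening, and the cavities are connected.

For the cavities of Table I, the set $T^\circ\setminus S_{ij}$ is connected and $S_{ij}$ covers no side of $T$ completely. Hence each opening $D_+\setminus\widehat{S_{ij}}$ is connected. The cavity consists of four simply connected compartments, joined in a row through connected openings. By van Kampen's theorem it is simply connected. This completes the proof of the first result stated in the Introduction.

The height $h$ and the shape of $S$ are free. In particular $S$ may be an arbitrarily small triangle, so the four cavities can differ from the empty prism by plates of arbitrarily small area.

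As for the planar cavities of Ref. [7], part of the spectrum is known in closed form. A Dirichlet mode of the small prism $T^\circ\times(0,h)$, continued by odd reflection, vanishes on all walls and baffles. The four cavities thus have the Dirichlet levels

$$
E=\frac{16\pi^2}{9}\,(m_1^2+m_1m_2+m_2^2)+\frac{l^2\pi^2}{h^2},\qquad m_1,m_2,l=1,2,\dots, \tag{26}
$$

whatever the choice of $S$.

Equation (17) has a simple meaning by itself. Divide a closed circular cylinder into four equal compartments by three identical, aligned irises. Turning the middle iris through $\theta$ or through $-\theta$ gives exactly the same resonances. If the aperture has no symmetry and $0<\theta<\pi$, the two cavities are not congruent: a congruence would have to preserve the outer apertures, and so would act as the identity on the cross-section.

The construction has two limitations. First, the baffles have zero thickness, so the cavities are not Lipschitz domains. Thick baffles would in general destroy the symmetry $G$ of the cell. Second, Eq. (17) gives two different domains only if $\gamma^2\ne1$. A symmetry of a bounded subset of the line always has $\gamma^2=1$, so the method needs $n\ge3$. It does not decide whether three bounded connected planar domains can share a Dirichlet spectrum.

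In summary, reversing the turn of the middle baffle and reflecting the baffle pattern within each triangle are independent operations, and neither can be heard. Together they give four distinct cavities in ordinary space with identical quantum, acoustic and electromagnetic spectra.

## Appendix A: Iso-spectral sets in $n$ dimensions

Let $n\ge3$, and let $k$ and $l$ run from $1$ to $n-2$. Choose distinct lengths $h_k$ and distinct odd primes $q_k$. Put $m_k=\prod_{l\ne k}q_l$, an empty product being $1$. The greatest common divisor of the $m_k$ is $1$.

Let $\Delta$ be the open unit disc and $\gamma_k$ its rotation through $2\pi/q_k$. Take a small closed scalene triangle in $\Delta$, away from the centre. Let $F_k$ be the union of its $m_k$ images under rotation through multiples of $2\pi/m_k$. The triangle is taken so small that these images are disjoint.

The symmetries of $F_k$ in $O(2)$ are exactly these $m_k$ rotations. Indeed, any symmetry can be composed with one of them so as to map the scalene triangle onto itself, and it is then the identity.

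For each choice of signs $\epsilon_k=\pm1$, let $X_\epsilon$ be obtained from $\Delta\times\prod_k(0,4h_k)$ by removing, for every $k$, the baffles

$$
\{x\in F_k,\ z_k\in\{h_k,3h_k\}\}\qquad\text{and}\qquad\{x\in\gamma_k^{\epsilon_k}F_k,\ z_k=2h_k\}. \tag{A1}
$$

This domain is connected, since its convex compartments communicate near $x=0$.

Fix $k$. Let $\Sigma$ be $\Delta\times\prod_{l\ne k}(0,4h_l)$ with the baffles for all $l\ne k$ removed. Since $q_k$ divides $m_l$ for $l\ne k$, the rotation $\gamma_k$ is a symmetry of $\Sigma$. With $z=z_k$, $h=h_k$ and $F=\{x\in F_k\}$, we have

$$
X_\epsilon=Z_\Sigma(F,\gamma_k^{\epsilon_k}F). \tag{A2}
$$

By Eq. (17), reversing the single sign $\epsilon_k$ gives an equivalent domain. Hence all $2^{n-2}$ domains $X_\epsilon$ have the same Dirichlet spectrum and the same Neumann spectrum.

A congruence from $X_\epsilon$ to $X_{\epsilon'}$ preserves their common closure, and so permutes its flat faces. Because the $h_k$ are distinct, it sends each $z_k$ to $z_k$ or $4h_k-z_k$, and acts on $x$ by some $g\in O(2)$.

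Compare the baffles in the hyperplanes $z_k=h_k,3h_k$, at points where no other $z_l$ is a multiple of $h_l$. This gives $gF_k=F_k$ for every $k$. Thus $g$ is a rotation whose order divides every $m_k$, and so $g=1$.

The same comparison at $z_k=2h_k$ now gives $\gamma_k^{\epsilon_k}F_k=\gamma_k^{\epsilon_k'}F_k$. If $\epsilon_k\ne\epsilon_k'$, then $\gamma_k^2$ is a symmetry of $F_k$, so that $q_k$ divides $2m_k$. This is false, and therefore $\epsilon=\epsilon'$.

The $2^{n-2}$ domains are thus pairwise non-congruent. Their number exceeds the product count $2^{\lfloor n/2\rfloor}$ for every $n\ge5$.
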